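# Large Deviations Performance of Distributed Detection with a Bounded Number of Bits per Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when distributed detection matches centralized detection if each link may carry only a bounded number of bits in total. The network is an arbitrary graph of $N$ sensors, each with $k$ observations. Suppose that every set of $s\le N/2$ sensors has at least $cs^\delta$ outgoing links, for some $c,\delta>0$. Then $O(\log(1/\epsilon))$ bits per link, independently of $N$ and $k$, give every sensor an error exponent within $\epsilon$ of the Chernoff information. With time sharing among routes, cuts of order $\log s\,(\log\log s)^3$ suffice. The logarithm cannot be lowered: for every sublogarithmic cut profile there are networks on which all protocols with bounded traffic per link have exponent zero. On rectangular grids we locate the transition up to a constant factor. Finally, on the complete $d$-ary tree with $m$-ary links and $d\equiv1\pmod m$, the optimal error probability is $\exp(-N^{\rho+o(1)})$ with $\rho=\log_d\big(d-(d-1)/m\big)$, even if interaction is allowed.

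**Keywords:** Distributed detection, Chernoff information, finite alphabets, phase transition, isoperimetry, large deviations.

## I. Introduction

Suppose that $N$ sensors, linked by an arbitrary graph, must decide between two hypotheses from $k$ observations each. A fusion center holding all the data errs with probability about $e^{-NkC_{\rm ind}}$, where $C_{\rm ind}$ is the Chernoff information of one observation. Bajović, Jakovetić, Moura, Xavier and Sinopoli [1] asked how well connected a network must be to do as well without a fusion center. For the consensus+innovations detector over failing links, they found a connectivity threshold above which every sensor attains the centralized exponent. That detector exchanges real numbers at every time step, so the traffic on a link is unbounded.

This paper asks the same question when the total traffic on each link must stay bounded as $N$ and $k$ grow. Summing log-likelihood ratios along a spanning tree costs about $\log N$ bits per link. We show that cycles remove this cost in every network whose cuts grow polynomially, however small the power. This covers lattices, expanders, random geometric graphs and preferential attachment graphs. When routes may be time shared, there is a phase transition at cuts of logarithmic size, up to powers of $\log\log$. Above it, every network is as good as centralized. Below it, the error need not even decay exponentially. For an infinite family of trees, we also compute the exact order of the loss.

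The results have three limitations. Without time sharing, we settle the range between logarithmic and polynomial cuts only for grids. The exact formula for trees needs $d\equiv1\pmod m$. Our protocols are designed with knowledge of the graph, and we do not optimize their delay.

**Brief review of the literature.** Error exponents of detectors with unrestricted messages on general graphs are studied in [1], [3], [4], and finer losses in [5]. Quantized consensus [6] attains optimal exponents with one-bit messages, but does not bound the number of messages per link. With one finite message per link, the error decays exponentially in parallel networks [7] and in trees of bounded height [8]. With binary messages, it decays subexponentially in tandems [9] and in balanced binary trees [10]. The related problem of computing symmetric functions in wireless networks is studied in [11].

The closest work is by Kanoria and Montanari [2]. They ask which networks admit exponential decay with a finite alphabet, describe the question as wide open, and list graphs with cycles among the unresolved cases. In their model each node speaks once, in order of decreasing distance from the root. We bound the total traffic on each link but leave the schedule free. Our positive results on general graphs use this freedom, and our converses hold for every schedule.

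Reference [2] also asks for the optimal exponent $\rho$ on regular trees. It gives a converse for binary messages, tight for odd $d$. For $m\ge3$ it gives a scheme with exponent $\log_d(d-d/m)$, and a much weaker converse restricted to node-independent rules with an irreducibility property. Theorem 4 determines $\rho$ exactly for every $m$ and infinitely many $d$.

Several of our tools are borrowed. The construction combines carry-save addition [12], duality and ball growing for flows [13], randomized rounding [14], sparse connectivity certificates [15], and a greedy clustering in the style of [16]. The converses extend the interval labels of [17] and the potential function of Wang [18] from one-pass counting to interactive protocols. The Appendix uses the planar Brunn–Minkowski inequality for coconvex sets [19] and an estimate akin to Lech's inequality [20]. We prove both.

**Paper outline.** Section II introduces the model. Section III states and proves the main results. Section IV gives examples. Section V treats non-identically distributed observations, and Section VI concludes.

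**Notation.** For a set $A$ of sensors, $\partial A$ is the set of links with exactly one end in $A$. We write $x_+=\max(x,0)$. Logarithms are natural unless a base is shown.

## II. Problem formulation

### A. Sensor observations model

Sensor $i$ observes $Y_i(1),\dots,Y_i(k)$. The hypotheses $H_0,H_1$ have fixed positive priors $\pi_0,\pi_1$. We write $\mathbb P_l$ and $\mathbb E_l$ for probability and expectation under $H_l$.

**Assumption 1.** Under $H_l$, all observations are independent with law $\nu_l$. The laws $\nu_0\ne\nu_1$ are mutually absolutely continuous.

### B. Centralized detection and optimal error exponent

Let $L_i(t)=\log\frac{d\nu_1}{d\nu_0}(Y_i(t))$ and $\Lambda_0(\lambda)=\log\mathbb E_0e^{\lambda L_1(1)}$. Let $\lambda^\bullet\in(0,1)$ minimize $\Lambda_0$ on $[0,1]$, and put $C_{\rm ind}=-\Lambda_0(\lambda^\bullet)>0$. By Chernoff's theorem [21], the smallest error probability of any detector is $\exp(-(C_{\rm ind}+o(1))Nk)$ as $Nk\to\infty$. The next condition, also used in [1], is needed only for the converses.

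**Assumption 2.** $\Lambda_0$ is finite on $\mathbb R$.

### C. Distributed detection protocols

The network is a connected undirected graph $G=(V,E)$ with $|V|=N\ge2$. Parallel links are allowed. It has *cut profile* $\varphi$, a positive nondecreasing function, if
$$|\partial A|\ge\varphi(|A|)\qquad\text{whenever }1\le|A|\le N/2 .$$

A deterministic protocol runs for finitely many steps. At each step, a sensor sends a message or stays silent on each of its links, as a function of its observations and of what it has received. The *transcript* of a link records everything sent over it in both directions, and when. Link $e$ *uses $b_e$ bits* if its transcript has at most $2^{b_e}$ possible values.

A *time-shared* protocol is a random choice among deterministic ones, independent of the data and known to all sensors. Its average traffic on $e$ is $\mathbb E\,b_e$. The expectation is over this choice only, and $b_e$ remains a worst case over the data.

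We denote by $\alpha$, $\beta$ and $P_{\rm e}=\pi_0\alpha+\pi_1\beta$ the false alarm, miss and error probabilities of a sensor's final decision. Our protocols follow fixed schedules. If links fail intermittently, as in [1], retransmission therefore delays the decision but does not change it.

## III. Main results: Error exponents with bounded traffic

### A. Statement of main results

**Theorem 1.** *Let Assumption 1 hold, and let $\varphi$ be as in (a) or (b) below. There is a constant $K=K(\varphi,\nu_0,\nu_1)$ with the following property. For every network with cut profile $\varphi$, every $k\ge1$ and every $\epsilon\in(0,1/2)$, some protocol achieves*
$$P_{\rm e}\le e^{-(C_{\rm ind}-\epsilon)Nk}\quad\text{at every sensor}.\tag{1}$$

*(a) If $\varphi(s)=cs^\delta$ with $c,\delta>0$, the protocol is deterministic and $b_e\le K\log(1/\epsilon)$ on every link.*

*(b) If $\sum_{i\ge0}\log(i+2)/\varphi(2^i)<\infty$, the protocol is time shared and $\mathbb E\,b_e\le K\log(1/\epsilon)$ on every link.*

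The condition in (b) holds when $\varphi(s)$ is of order $\log s\,(\log\log s)^3$.

**Theorem 2.** *Let Assumptions 1–2 hold and fix $\epsilon>0$. There are $c_\epsilon>0$ and $D_0$, independent of $k$, with the following property. Suppose that $V$ splits into $D\ge D_0$ parts of equal size, with links only inside a part or between consecutive parts. Then every time-shared protocol with $P_{\rm e}\le e^{-\epsilon Nk}$ at some sensor has*
$$\sum_{e\in E}\mathbb E\,b_e\ge c_\epsilon D\log D .$$

**Corollary 3.** *Let Assumptions 1–2 hold.*

*(a) On the $w\times D$ grid with $w\le D$, a deterministic protocol achieves (1) with $O(\log(1/\epsilon)+(\log D)/w)$ bits per link. Any fixed positive exponent requires $\Omega((\log D)/w)$ bits per link on average, as $D\to\infty$.*

*(b) If $\varphi(s)=o(\log s)$, there are $c>0$ and arbitrarily large networks with cut profile $c\varphi$ on which every time-shared protocol with bounded average traffic per link has $-\log P_{\rm e}=o(Nk)$.*

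Thus bounded alphabets make a grid as good as centralized exactly when its width is at least of order the logarithm of its length.

**Theorem 4.** *Let Assumptions 1–2 hold and $k=1$. Let $m\ge2$ and $d>1$ satisfy $d\equiv1\pmod m$, and put $g=d-(d-1)/m$. On the complete $d$-ary tree of height $h$, let $P^\star_{\rm e}$ be the infimum of the root's error probability over protocols with at most $m$ transcripts per link. There are constants $c,K>0$ such that, for all large $h$,*
$$c\,g^h\le-\log P^\star_{\rm e}\le K\,h\,g^h .$$
*Hence $P^\star_{\rm e}=\exp(-N^{\rho+o(1)})$ with $\rho=\log_dg$. The left inequality is attained by one upward sweep that uses only the observations of the leaves.*

### B. Proofs of the main results

**From summation to detection.** Suppose that each sensor $v$ holds an arbitrary number $z_v\in[0,1]$. An *$\eta$-summation* is a protocol after which some sensor knows $\sum_vz_v$ within $\eta N$.

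**Lemma 5.** *There is $\kappa=\kappa(\nu_0,\nu_1)\in(0,1)$ such that, for $\epsilon\in(0,1/2)$, a $\kappa\epsilon^2$-summation yields (1) at the cost of one more bit per link.*

*Proof.* Write $\lambda=\lambda^\bullet$, $\eta=\kappa\epsilon^2$ and $M=(C_{\rm ind}+\log(1/\eta))/\min(\lambda,1-\lambda)$. Let $X_i$ be $\frac1k\sum_tL_i(t)$ clipped to $[-M,M]$, and put $z_i=(X_i+M)/(2M)$. Decide $H_1$ if the estimate of $\sum_iz_i$ is at least $N/2$, and send this bit to all sensors along a spanning tree.

A false alarm implies $\sum_iX_i\ge-2M\eta N$. Moreover,
$$\mathbb E_0e^{\lambda kX_i}\le e^{-kC_{\rm ind}}+e^{-\lambda kM}\le(1+\eta)e^{-kC_{\rm ind}}.\tag{2}$$
Markov's inequality gives $\alpha\le\exp\big(-Nk(C_{\rm ind}-\eta(2M+1))\big)$. The same bound holds for $\beta$, since $\mathbb E_1e^{-(1-\lambda)L_i(t)}=e^{-C_{\rm ind}}$. For small $\kappa$ we have $\eta(2M+1)\le\epsilon$. ∎

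**From cuts to paths.** Put $s_*=\lfloor N/2\rfloor+1$ and
$$\psi(s)=8\sum_{j\ge0}\frac{2^{-j}}{\varphi(\lceil s/8^{j+1}\rceil)} .$$
Give the links nonnegative lengths with total $1$, and let $\operatorname{dist}$ be the shortest-path distance. Let $r_s(x)$ be the smallest radius of a closed ball around $x$ containing at least $s$ sensors, and put $T(s)=\sum_xr_s(x)$.

**Lemma 6.** *Let $1\le s\le s_*$ be an integer. If $|\partial A|\ge\varphi(|A|)$ whenever $1\le|A|<s$, then $T(s)\le s\psi(s)$.*

*Proof.* Let $s'\le s$ and $X=\{x:r_s(x)>4r_{s'}(x)\}$. Repeatedly select a remaining $x\in X$ with the largest $r_s(x)$, and delete all points at distance less than $r_s(x)$ from it. Fewer than $s$ points are deleted each time. So the selected set $S$ satisfies
$$\sum_{x\in X}r_s(x)\le s\sum_{x\in S}r_s(x).$$

Distinct $x,x'\in S$ are at distance at least $(r_s(x)+r_s(x'))/2$. Hence the functions $f_x=(r_s(x)/2-\operatorname{dist}(x,\cdot))_+$ have disjoint supports. For a link $\{u,v\}$,
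$$\sum_{x\in S}|f_x(u)-f_x(v)|\le\operatorname{dist}(u,v).$$
This is clear if only one $x$ contributes. If two do, it follows from the triangle inequality along $x,u,v,x'$. Summing over links gives
$$\sum_{x\in S}\int_0^{r_s(x)/2}|\partial\,\mathrm{Ball}(x,r)|\,dr\le1 .$$
For $r_{s'}(x)\le r<r_s(x)/2$, the ball has at least $s'$ and fewer than $s$ sensors. Each integral is therefore at least $\varphi(s')r_s(x)/4$. It follows that
$$T(s)\le4T(s')+4s/\varphi(s').$$
Iterate this along $\lceil s/8^j\rceil$. Use $T(1)=0$, and $\lceil s/8^j\rceil\le2s/8^j$ as long as the left side exceeds $1$. ∎

For Theorem 1(a) we may assume $c\le1$ and $\delta\le1/4$. Then $\psi(s)=O(s^{-\delta})$. Until the end of the proof of Theorem 1(a), implied constants depend only on $c$ and $\delta$.

**Lemma 7.** *Let $G$ have cut profile $cs^\delta$, and let $s\ge1$ be an integer. There are a subgraph $G_s$ with at most $sN$ links and, for each sensor $x$, a random simple path in $G_s$ starting at $x$, with the following properties.*

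*(i) The law $P(x,\cdot)$ of the endpoint satisfies $P(x,v)\le1/s$ if $s\le N/2$. It is uniform on $V$ if $s>N/2$.*

*(ii) The probabilities $q_x(e)$ that the paths use $e$ satisfy $\sum_xq_x(e)=O(s^{1-\delta})$ for every link $e$.*

*Proof.* Let $G_s$ be the union of $s$ forests, each maximal among the links not yet taken. If a link of a cut is left out, every one of the forests crosses that cut. So each cut $\partial A$ keeps at least $\min(s,|\partial A|)$ links. Thus $G_s$ is connected, and Lemma 6 applies to it up to size $\min(s,s_*)$.

The path laws satisfying (i) form a polytope, on which the loads in (ii) are linear. By the minimax theorem, it suffices to find, for each choice of lengths on $G_s$ with total $1$, such paths with total expected length $O(s^{1-\delta})$.

If $s\le N/2$, send $x$ along a shortest path to a uniformly chosen one of its $s$ nearest sensors. This costs at most $T(s)$. If $s>N/2$, send it to a uniformly chosen sensor. Two balls with $s_*$ sensors intersect, so $\operatorname{dist}(x,v)\le r_{s_*}(x)+r_{s_*}(v)$, and the cost is at most $2T(s_*)$. ∎

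*Proof of Theorem 1(a).* By Lemma 5, it suffices to construct an $\eta$-summation with $O(\log(1/\eta))$ bits per link, for $\eta<1/4$. We scatter a binary adding circuit over the network at random. Bits of equal weight are interchangeable, so each layer of wires is a single-commodity flow and can be made integral. We then discard the few wires that meet overloaded links.

Choose integers $R\ge3$ and $1/p_0$, both polynomial in $1/\eta$, so that $(\log R)/R$ and $p_0^{\delta/4}$ are at most a sufficiently small constant times $\eta$. Put $B=R/p_0$. If $N<RB$, round the inputs to multiples of $1/R$ and add them along a spanning tree. Assume from now on that $N\ge RB$.

*Step 1: Tokens.* Fix a spanning tree and a closed walk that traverses each of its links twice. List the sensors by first visit, and cut the list into groups of $B$. Ignore the fewer than $B$ sensors left over.

Each group rounds its inputs down to multiples of $1/R$ and passes a running sum along its stretch of the walk. The last member divides the total by $B/R$, rounds down to an integer in $\{0,\dots,R\}$, and sends it back along the stretch. Write this integer in unary as $R$ bits. These are the *tokens of class $0$*. Place each at an independent uniformly random member of its group.

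A token of class $a$ has *weight* $2^a/p_0$. The weighted sum of the tokens falls short of $\sum_vz_v$ by at most $2N/R+B$. This step uses $O(\log(RB))$ bits per link.

*Step 2: The circuit.* An *adder* has three input *ports*. It receives three tokens of class $a$ and outputs the two binary digits of their sum. The low digit is a token of class $a$ and the high digit a token of class $a+1$. This preserves the weighted sum.

Let $n_{a,0}$ be the initial number of tokens of class $a$. In round $j=0,1,\dots$, the $n_{a,j}$ current tokens are offered to $n_{a,j+1}=\lfloor n_{a,j}/3\rfloor$ new adders. Their low digits are the tokens of the next round. This continues until no token is left. The high digits from all rounds form class $a+1$, so $n_{a+1,0}\le n_{a,0}/2$.

Stop at the first class with at most $R$ tokens, and add those along the spanning tree with $O(\log R)$ bits per link. Place every adder at an independent uniformly random sensor.

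Call the tokens and ports of round $(a,j)$ a *bundle*, with *density* $p=p_02^{-a}3^{-j}$. The expected numbers of its tokens and of its ports at any given sensor are each at most $p$. Over all bundles,
$$\sum p^\gamma=O_\gamma(p_0^\gamma)\qquad\text{for each }\gamma>0.\tag{3}$$
Any token may be wired to any port of its bundle. An unwired port reads $0$. An unwired token is lost, which lowers the final result by at most its weight, and this weight is at most $1/p$.

*Step 3: Wiring one bundle.* Apply Lemma 7 with $s=\lceil p^{-1-\delta/2}\rceil$. A token at $x$ spreads one unit of supply according to $P(x,\cdot)$. A port at $x$ spreads one unit of demand in the same way. Let $\sigma(v)$ and $\tau(v)$ be the total supply and demand at $v$.

Scale the paths ending at $v$ so that $\min(\sigma(v),\tau(v))$ units pass through, and reverse the paths of the ports. This gives a fractional flow from tokens to ports, which leaves $\sum_v(\sigma(v)-\tau(v))_+$ units of supply unused. Its net value on a link $e$ is at most $F(e)$, the sum of $q_x(e)$ over the positions $x$ of all tokens and ports of the bundle. By Lemma 7(ii),
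$$\mathbb E F(e)\le2p\cdot O(s^{1-\delta})=O(p^{\delta/2}).\tag{4}$$

If $s>N/2$, then $\sigma$ and $\tau$ are constant, and the unused supply is at most $2$. Otherwise put $\mu(v)=\sum_xP(x,v)$, so that $\sum_v\mu(v)=N$. The tokens and adders of the bundle have independent positions, and $P\le1/s$. Hence $\operatorname{Var}\sigma(v)\le p\mu(v)/s$ and $\operatorname{Var}\tau(v)\le3p\mu(v)/s$.

Also $\sum_v(\mathbb E\sigma(v)-\mathbb E\tau(v))_+\le2$. The only exception is bundle $(0,0)$, where the ignored sensors raise this bound to $R+2$. By Cauchy–Schwarz, the expected unused supply is at most
$$2+2N\sqrt{p/s}\le2+2Np^{1+\delta/4},\tag{5}$$
plus $R$ for bundle $(0,0)$.

Add a source arc for each token and a sink arc for each port, and orient each link along its net flow. The flows whose value on every arc lies between the floor and the ceiling of the fractional value form an integral polytope. So the fractional flow is the mean of a random integral flow that rounds every arc up or down. Draw these integral flows independently for different bundles, given the positions.

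Decompose each integral flow into paths, called *wires*, and discard cycles. The wires join distinct tokens to distinct ports. The expected number of unwired tokens is bounded by (5).

*Step 4: Removing overloads.* Fix a bundle of density $p$. Let $Z(e)$ be the total integral flow on $e$ over all bundles of density at most $p$. Put $b_0=\lceil80/\delta\rceil$, and delete every wire of the fixed bundle that uses a link with $Z(e)>b_0$. Do this for all bundles, always computing $Z$ before any deletion. Afterwards each link carries at most $b_0$ wires, as one sees by considering a surviving wire of largest density on it.

Put $\zeta=p^{-\delta/20}$, which is at least $2$ because $p_0$ is small. Condition on the positions, and consider one bundle contributing to $Z(e)$. Its integral flow on $e$ is an unbiased rounding of a number at most $\sum q$, where $q$ runs over the values $q_x(e)\in[0,1]$ of its tokens and ports.

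The piecewise linear interpolation of $z\mapsto\zeta^z$ between integers is convex and increasing. Compare, by Jensen's inequality, with a sum of independent Bernoulli variables of means $q$. This shows that the conditional mean of $\zeta^{\text{flow}}$ is at most $\prod(1+(\zeta-1)q)$.

Multiply over the bundles and group the factors by their owner, which is an adder or a token of class $0$. An owner has at most five factors, whose product is at most $1+\zeta^5\sum q$, the sum being over that owner's factors. The owners have independent positions. By (3) and (4),
$$\mathbb E\,\zeta^{Z(e)}\le\exp\Big(\zeta^5\sum_{p'\le p}O(p'^{\,\delta/2})\Big)\le\exp\big(O(p_0^{\delta/4})\big)\le3 .$$
Here we used $\zeta^5p'^{\,\delta/2}\le p'^{\,\delta/4}$ for $p'\le p$.

Since $z\zeta^{-z}$ is nonincreasing on the positive integers,
$$\mathbb E\big[Z(e)\mathbf 1\{Z(e)>b_0\}\big]\le3(b_0+1)\zeta^{-b_0}=O(p^4).$$
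The fixed bundle uses only $G_s$, which has at most $2Np^{-2}$ links. So the expected number of its deleted wires is $O(Np^2)$.

*Step 5: The total loss.* Weight each lost token by at most $1/p$ and use (3). The second term of (5) contributes $O(Np_0^{\delta/4})$, and Step 4 contributes $O(Np_0)$. The extra $R$ tokens of bundle $(0,0)$ contribute $B\le N/R$.

It remains to count the term $2$ in (5). A processed class $a$ has $O(\log n_{a,0})$ bundles, and its tokens have weight at most $N/n_{a,0}$. The numbers $n_{a,0}$ exceed $R$ and at least halve from class to class. So these terms contribute $O(N(\log R)/R)$.

Together with Step 1, the expected total loss is at most $\eta N$. Fix a realization with at most this loss. It does not depend on the inputs. Run the adders in lexicographic order of $(a,j)$, sending one bit along each wire. This is an $\eta$-summation with $b_0+O(\log(RB))=O(\log(1/\eta))$ bits per link. ∎

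*Proof of Theorem 1(b).* Fix link lengths $y_e\ge0$ with total $1$. We construct an $\eta$-summation with $\sum_ey_eb_e=O(\log(1/\eta))$, where the constant depends only on $\varphi$. The construction ranges over finitely many protocols as $y$ varies. The minimax theorem then gives a mixture with $\mathbb E\,b_e=O(\log(1/\eta))$ on every link, and Lemma 5 finishes the proof.

Put $s_i=\min(2^i,s_*)$, and stop at the first $i$ with $s_i=s_*$. Every sensor is a *center* of level $0$. For $i\ge1$, write $r=r_{s_i}$ and scan the sensors in increasing order of $r$. Make $x$ a center of level $i$ unless an earlier center of that level lies within distance $2r(x)$.

Every $v$ then has a center $x'$ within distance $2r(v)$, with $r(x')\le r(v)$. Distinct centers $x,x'$ are more than $2\max(r(x),r(x'))$ apart, so the balls $\mathrm{Ball}(x,r(x))$ are disjoint. In particular, the last level has one center.

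Let $x$ be a center and $v\in\mathrm{Ball}(x,r(x))$. We claim that $r(x)\le2r(v)$. This is clear if $x'=x$. Otherwise $2r(x)<\operatorname{dist}(x,x')\le r(x)+2r(v)$. It follows that
$$r_{s_{i+1}}(x)\le r(x)+r_{s_{i+1}}(v)\le3r_{s_{i+1}}(v).$$

Join each center of level $i$ by a shortest path to its center of level $i+1$. Average the last inequality over the disjoint balls and apply Lemma 6. The total length of these paths is at most $6T(s_{i+1})/s_i\le12\psi(2^i)$. This bound is immediate for $i=0$.

A center of level $i$ that represents $n$ sensors adds the numbers it receives, or takes its own input if $i=0$. It rounds down to a multiple of $\eta n/(i+2)^2$ and sends the result along its path. The total error is at most $\eta N\sum_i(i+2)^{-2}\le\eta N$. The weighted traffic is
$$O\Big(\sum_i\psi(2^i)\log\frac{(i+2)^2}{\eta}\Big)=O(\log(1/\eta)).$$
Indeed, $\psi(2^i)=8\sum_j2^{-j}/\varphi(2^{(i-3j-3)_+})$, so the hypothesis gives $\sum_i\psi(2^i)\log(i+2)<\infty$. ∎

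**From detection to counting.** For the converses, call the deciding sensor the root. Consider deterministic protocols in which each sensor's input is one bit. Such a protocol has *gap $u$* if the root outputs $0$ on all inputs with at most $u$ ones, and $1$ on all inputs with at most $u$ zeros. Put $\Lambda^*=\max(\Lambda_0(-1),\Lambda_0(2))\ge0$.

**Lemma 8.** *Let $1\le u\le N$ be an integer. Suppose that a deterministic detector satisfies*
$$-\log\max(\alpha,\beta)>u\big(k\Lambda^*+2\log(eN/u)\big)+\log4 .$$
*Then some protocol with gap $u$ has no more transcripts than the detector on any link.*

*Proof.* For each sensor, independently draw one block of observations from $\nu_0^k$ and one from $\nu_1^k$. Let its input bit select the block, and run the detector.

Fix an input with at most $u$ zeros. The law of the selected data has a density with respect to $\mathbb P_1$ whose second moment is at most $e^{uk\Lambda^*}$. By Cauchy–Schwarz, the output is $0$ with probability at most $(\beta e^{uk\Lambda^*})^{1/2}$. Inputs with at most $u$ ones are symmetric. There are at most $2(eN/u)^u$ inputs to consider, so some draw is correct on all of them. ∎

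**Staircases.** Let $Q=[0,\infty)^2$. A *staircase* is a finite union of quadrants $z+Q$, with $z\in Q$, that meets both axes. Its *corners* are its minimal points. Put
$$\|I\|=\operatorname{area}(Q\setminus I)^{1/2},$$
and let $I+J$ be the Minkowski sum. Let $J_n$ be the staircase with corners $(0,n)$ and $(n,0)$, so that $\|J_n\|=n$.

Fix a protocol with one-bit inputs. For $A\subseteq V$ and an input $\omega\in\{0,1\}^V$, let $\tau_A(\omega)$ consist of the transcripts on $\partial A$, together with the output if the root is in $A$. Let $m_A$ be the number of values of $\tau_A$.

**Lemma 9.** *There are staircases $I_A\supseteq J_{|A|}$, with at most $m_A$ corners, such that:*

*(i) if $A$ is the disjoint union of $A_1,\dots,A_l$ and $n$ further sensors, then $I_A\supseteq I_{A_1}+\dots+I_{A_l}+J_n$;*

*(ii) if the protocol has gap $u$, then $\|I_V\|\ge u$.*

*Proof.* Let $\Delta_A(\omega)$ be the least number of ones in $A$ among inputs $\omega'$ with $\tau_A(\omega')=\tau_A(\omega)$. For $\xi\in\{0,1\}^A$, let $\Gamma_A(\xi)$ be the maximum of $\Delta_A(\omega)$ over inputs $\omega$ extending $\xi$. Let $I_A$ be the union of the quadrants at the points
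$$\big(\Gamma_A(\xi),\ \text{number of zeros of }\xi\big).$$
The function $\Gamma_A$ takes at most $m_A$ values, and $\Gamma_A(\xi)$ is at most the number of ones of $\xi$. This proves the first assertions.

For (i), we use the cut-and-paste property of protocols [22]. Suppose that $\tau_{A_j}(\omega')=\tau_{A_j}(\omega)$, and replace $\omega$ by $\omega'$ on $A_j$. By induction on the steps, sensors in $A_j$ behave as under $\omega'$, and all others behave as under $\omega$. So the output, $\tau_A$ and all the $\tau_{A_i}$ are unchanged.

Make this replacement with a minimizer in each $A_j$ in turn. It shows that $\Delta_A(\omega)$ is at most $\sum_j\Delta_{A_j}(\omega)$ plus the number of ones at the $n$ further sensors. The same inequality follows for $\Gamma$. Since numbers of zeros add, this gives (i).

For (ii), an input $\xi$ with at most $u$ zeros has output $1$, so $\Gamma_V(\xi)>u$. Thus $I_V$ misses $[0,u)^2$. ∎

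*Proof of Theorem 2.* By Markov's inequality, some realization of the protocol has error at most $3P_{\rm e}$ and total traffic at most $3\sum_e\mathbb E\,b_e$. Choose $\theta\in(0,1)$ so that $2\theta(\Lambda^*+2\log(e/\theta))<\epsilon/2$. For large $D$, Lemma 8 gives a protocol with gap $\lceil\theta N\rceil$.

Let $n=N/D$, and let $A_j$ be the union of the first $j$ parts. Write $I_j$ and $m_j$ for $I_{A_j}$ and $m_{A_j}$, with $I_0=Q$ and $m_0=1$. Then $I_{j+1}\supseteq I_j+J_n$.

Every point of $I_j\setminus(I_j+J_n)$ lies in an $n\times n$ square based at a corner of $I_j$. So $\|I_{j+1}\|^2\le\|I_j\|^2+m_jn^2$. Also, $I_{j+1}$ contains $I_j+(n,0)$ and the point $(0,N)$, so $\|I_{j+1}\|^2\le\|I_j\|^2+nN$. Therefore
$$\theta^2n^2D^2\le\|I_D\|^2\le n^2\sum_{j=0}^{D-1}\min(m_j,D).$$
At least $\theta^2D/2$ indices $j$ must have $m_j\ge\theta^2D/2$. The cuts $\partial A_j$ are disjoint, and $\log_2m_j\le1+\sum_{e\in\partial A_j}b_e$. The total traffic is thus $\Omega(D\log D)$. ∎

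*Proof of Corollary 3.* The $w\times D$ grid has a cut profile of order $\min(\sqrt s,w)$ [23], and it has at most $2wD$ links. The lower bound in (a) is Theorem 2 applied to the columns. For (b), take $w=\lceil\varphi(D^2)\rceil=o(\log D)$.

For the upper bound in (a), split the grid into blocks of between $w$ and $2w-1$ columns. Each block has a cut profile of order $\sqrt s$. Run an $\eta$-summation in it, as in the proof of Theorem 1(a). Round the result down to a multiple of $\eta w^2$, which gives an integer at most $2/\eta$. The total error is at most $2\eta N$.

Keep a running total of these integers, written with $w$ digits in the least integer base exceeding both $2/\eta$ and $(2D/\eta)^{1/w}$. The $i$-th digit travels along row $i$. Each block sends its integer to the first row of its last column, and adds it to the total by passing carries along that column. The final comparison in Lemma 5 is made digit by digit along the last column, with one bit per link. ∎

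The proof of Theorem 4 needs two sharp inequalities, proved in the Appendix.

**Lemma 10.** *(a) If a staircase $P\supseteq I+J$ has at most $m$ corners, then $\|P\|^2\le\|I\|^2+(m-1)\|J\|^2$.*

*(b) If each of $I_1,\dots,I_l$ has at most $m$ corners, then*
$$\Big\|\sum_jI_j\Big\|^2\le\Big(1-\frac1m\Big)\Big(\sum_j\|I_j\|\Big)^2+\frac1m\sum_j\|I_j\|^2 .$$
*In particular, $\|\cdot\|$ is subadditive on staircases.*

*Proof of Theorem 4.* Put $r=(d-1)/m$, an integer. Then $d=g+r$ and $g-1=(m-1)r\ge1$.

*Converse.* Randomization cannot lower the error, so we consider deterministic protocols. Take one with one-bit inputs. For every complete subtree $A$, including $V$, the staircase $I_A$ has at most $m$ corners.

Suppose that the $d$ child subtrees of $A$ have $\|I\|\le W$. By Lemma 10(b), a sum of $x$ of their staircases has squared size at most $f(x)W^2$, where $f(x)=x^2-x(x-1)/m$. Apply Lemma 10(a) with $I$ equal to $J_1$ plus $g$ of these staircases, and $J$ the sum of the other $r$. This gives
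$$\|I_A\|^2\le\big(\sqrt{f(g)}\,W+1\big)^2+(m-1)f(r)W^2 .$$
Now $(m-1)f(r)=g(g-1)/m$, so $f(g)+(m-1)f(r)=g^2$. Hence $\|I_A\|\le gW+1$.

Leaves have $\|I_A\|\le1$, so $\|I_V\|\le2g^h$. No protocol therefore has gap $u=\lfloor2g^h\rfloor+1$. For large $h$ we have $u\le N$, and Lemma 8 gives $-\log P_{\rm e}=O(hg^h)$.

*Achievability.* We first make both error probabilities small with binary messages, as in [10]. A leaf sends $\mathbf 1\{L_i(1)>0\}$, for which $\alpha+\beta<1$. A parent takes two of its children and sends their OR if $\alpha\le\beta$, and their AND otherwise.

This squares one of the two errors and lowers their sum by $|\alpha-\beta|(1-\alpha-\beta)$. So $\alpha-\beta\to0$, and both errors tend to a common limit below $1/2$. The limit equals its own square, so it is $0$.

At some fixed height we thus obtain messages $M\in\{0,m-1\}$ that satisfy, with $\theta=d\log m+1$,
$$\mathbb P_0(M\ge y)\le e^{-y\theta},\qquad\mathbb P_1(m-1-M\ge y)\le e^{-y\theta},\qquad0\le y\le m-1.\tag{6}$$
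Above that height, a node with incoming messages $M_1,\dots,M_d$ sends $M=\lfloor\sum_jM_j/g\rfloor$. Since $d(m-1)=gm-1$, we have
$$0\le M\le m-1,\qquad m-1-M=\Big\lfloor\sum_j(m-1-M_j)/g\Big\rfloor .$$
A union bound over the $m^d$ tuples gives (6) at the parent, with $\theta$ replaced by $g\theta-d\log m$. As $g\ge2$, the quantity $\theta-d\log m$ grows by a factor at least $g$ per level. The root decides $H_1$ if $M=m-1$. Both its errors are at most $e^{-cg^h}$. ∎

## IV. Examples

### A. Lattices and expanders

Cubic boxes in $\mathbb Z^p$, $p\ge2$, have a cut profile of order $s^{1-1/p}$ [23]. Expanders have a linear cut profile. With high probability, so do preferential attachment graphs in which each new node brings at least two links [24]. Theorem 1(a) applies to all of these. An expander may look like a regular tree within a large radius of every sensor, so short cycles are not needed.

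### B. Random geometric graphs

Place $N$ sensors uniformly in the unit square, and link those within distance $K\sqrt{(\log N)/N}$, for a large constant $K$. Tile the square with cells so that sensors in equal or adjacent cells are linked. With high probability, every cell holds $\Theta(\log N)$ sensors.

Given $A$ with $|A|\le N/2$, call a sensor exceptional if it is on the minority side of the cut within its cell, with ties broken arbitrarily. Exceptional sensors account for distinct links of $\partial A$. If there are fewer than $|A|/4$ of them, each side holds the majority in $\Omega(|A|/\log N)$ cells. Then $\Omega(\sqrt{|A|/\log N})$ adjacent pairs of cells have opposite majorities, and each pair contributes $\Omega(\log^2N)$ links. In both cases $|\partial A|=\Omega(\sqrt{|A|})$, so Theorem 1(a) applies.

### C. Regular trees

For $m=2$ and odd $d$, Theorem 4 gives $g=(d+1)/2$, as in [2], and shows that interaction does not improve $\rho$. For $m=3$ and $d=4$, it gives $\rho=\log_43\approx0.792$. The exponent guaranteed in [2] is $\log_4(8/3)\approx0.708$.

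## V. Non-identically distributed observations

**Assumption A.** The observations are independent under each hypothesis. Those of sensor $i$ have law $\nu_{i,l}$ under $H_l$, and $\nu_{i,0},\nu_{i,1}$ are mutually absolutely continuous.

Let $\Lambda_{i,0}$ be the log-moment generating function of the log-likelihood ratio of sensor $i$ under $H_0$. Fix $\lambda\in(0,1)$, and put $C_i=-\Lambda_{i,0}(\lambda)$. For the best $\lambda$, the sum $\sum_iC_i$ is the Chernoff information of one observation from every sensor.

**Theorem 11.** *Let Assumption A hold, with $C_i\le C_{\max}$ for all $i$. Then Theorem 1 holds with (1) replaced by*
$$P_{\rm e}\le\exp\Big(-k\Big(\sum_iC_i-\epsilon N\Big)\Big),$$
*and with $K$ depending only on $\varphi$, $\lambda$ and $C_{\max}$.*

*Proof.* The summation protocols work for arbitrary inputs. In Lemma 5, use the given $\lambda$ and define $M$ with $C_{\max}$ in place of $C_{\rm ind}$. Then (2) holds at sensor $i$ with $C_i$ in place of $C_{\rm ind}$. The rest of the proof is unchanged. ∎

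## VI. Conclusion

A bounded number of bits per link brings every sensor arbitrarily close to the centralized error exponent on all networks with polynomially growing cuts. With time sharing, the threshold for the cut profile is logarithmic, up to powers of $\log\log$. On grids it is logarithmic with or without time sharing. Two questions remain open. One is whether time sharing can be removed from Theorem 1(b) on general graphs. The other is the exact value of $\rho$ on regular trees when $m$ does not divide $d-1$.

## Appendix

### Proof of Lemma 10

(a) The set $Q\setminus P$ is a union of at most $m-1$ boxes $[0,o_1)\times[0,o_2)$. Let $z\in I\setminus P$ lie in the box with top corner $o$. Then $o-z$ is not in the interior of $J$, since otherwise $I+J$ would meet that box. The points of $Q$ outside the interior of $J$ have area $\|J\|^2$. Hence $I\setminus P$ has area at most $(m-1)\|J\|^2$, which proves (a).

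(b) Extend $\|\cdot\|$ to convex hulls of staircases. Let the bounded edges of such a hull $K$ have widths $a_e>0$ and heights $c_e>0$. They occur in order of decreasing steepness. Therefore
$$\|K\|^2=\frac12\sum_{e,e'}\min(a_ec_{e'},a_{e'}c_e)=\frac12\int_0^\infty\Big(\sum_ec_e\mathbf 1\{y<a_e/c_e\}\Big)^2dy .$$
The edges of a Minkowski sum are those of the summands, sorted by steepness. By the triangle inequality in $L^2$, the size $\|\cdot\|$ is subadditive on convex hulls, and $\|K\|\le\sum_e\sqrt{a_ec_e/2}$.

Let $K$ be the hull of a staircase $I$ with at most $m$ corners. Suppose that edge $e$ spans $n_e$ steps of $I$, so that $\sum_en_e\le m-1$. Each step starts on or above the edge. A step of width $x$ therefore leaves an area at least $x^2c_e/(2a_e)$ between the edge and $I$. The area above edge $e$ is thus at least $a_ec_e/(2n_e)$. By Cauchy–Schwarz,
$$\|I\|^2-\|K\|^2\ge\sum_e\frac{a_ec_e}{2n_e}\ge\frac{\|K\|^2}{m-1},\qquad\text{so}\qquad\|K\|^2\le\Big(1-\frac1m\Big)\|I\|^2.\tag{7}$$

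Finally, let $K_j$ be the hull of $I_j$, and traverse the boundary of $\sum_jK_j$. While an edge of $K_j$ is traversed, every other summand sits at a corner of its staircase. So $\sum_jI_j$ contains the corresponding translate of the part of $I_j$ above that edge. Adding areas gives
$$\Big\|\sum_jI_j\Big\|^2\le\Big\|\sum_jK_j\Big\|^2+\sum_j\big(\|I_j\|^2-\|K_j\|^2\big)\le\sum_j\|I_j\|^2+2\sum_{i<j}\|K_i\|\,\|K_j\| .$$
Applying (7) to the cross terms proves (b). ∎
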